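\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\newtheorem*{thmA}{Theorem A}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\ID}{{\mathbb D}}

\begin{document}
\title{A short proof of the powered Bohr inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_p(r)$ be the supremum of $\sum_{k=0}^\infty |a_k|^pr^k$ over all analytic self-maps $\sum_{k=0}^\infty a_kz^k$ of the unit disk, where $0<p\le 2$. Kayumov and Ponnusamy computed $M_p(r)$ for $r\le 2^{p/2-1}$ and gave a strict upper bound for larger $r$, thereby solving a problem of Djakov and Ramanujan. We give a short, self-contained proof of their theorem. Both bounds come from one tangent line inequality, with no optimization. Strictness, previously obtained by the method of Bombieri and Bourgain, follows by evaluating a rational function at infinity. We end with a remark on harmonic mappings.
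\end{abstract}

\maketitle

\section{Preliminaries and Main Results}

Write $\ID=\{z\in\IC:\,|z|<1\}$, and let $\mathcal B$ be the family of analytic maps $f(z)=\sum_{k=0}^\infty a_kz^k$ of $\ID$ into itself. For $p>0$, put
$$
M_p^f(r)=\sum_{k=0}^\infty |a_k|^pr^k \quad\mbox{and}\quad M_p(r)=\sup_{f\in\mathcal B}M_p^f(r).
$$
The powered Bohr radius $\rho_p$ is the largest $r$ with $M_p(r)\le 1$. Bohr's theorem \cite{Bohr}, in the sharp form due to Riesz, Schur and Wiener, says that $\rho_1=1/3$. Its history is surveyed in \cite{AAP}, and a new proof was recently found by Brevig \cite{Brevig}.

The natural candidates for extremal functions are the automorphisms
$$
\varphi_a(z)=\frac{a-z}{1-az}=a-\sum_{k=1}^\infty(1-a^2)a^{k-1}z^k,\quad 0\le a<1,
$$
for which $M_p^{\varphi_a}(r)$ equals
$$
F(a,r):=a^p+\frac{r(1-a^2)^p}{1-ra^p}.
$$
We set $F(1,r)=1$ and denote by $r_p$ the largest $r\in[0,1]$ such that $F(a,r)\le1$ for all $a\in[0,1)$. Djakov and Ramanujan obtained the following bounds and asked whether the upper one is exact.

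\begin{thmA}[{\cite[Theorem 3]{DR}}]
If $1<p<2$, then
$$
p\left(2^{1/(2-p)}+p^{1/(2-p)}\right)^{p-2}\le\rho_p\le r_p.
$$
\end{thmA}

\begin{prob}[{\cite[Question 1]{DR}}]\label{prob1}
Does $\rho_p$ coincide with $r_p$ for $1<p<2$?
\end{prob}

Kayumov and Ponnusamy \cite[Theorem 1]{KP} showed that it does, as a consequence of the next theorem. The purpose of this note is to prove that theorem more simply.

\begin{thm}[Kayumov and Ponnusamy]\label{thm1}
Let $0<p\le2$. Then
\begin{equation}\label{eq1}
M_p(r)=\max_{a\in[0,1]}\left[a^p+\frac{r(1-a^2)^p}{1-ra^p}\right]\quad\mbox{for } 0\le r\le 2^{p/2-1},
\end{equation}
and
\begin{equation}\label{eq2}
M_p(r)<\left(\frac{1}{1-r^{2/(2-p)}}\right)^{1-p/2}\quad\mbox{for } 2^{p/2-1}<r<1.
\end{equation}
\end{thm}

For $p=1$, formula \eqref{eq1} goes back to Bombieri \cite{Bomb}, and inequality \eqref{eq2} to Bombieri and Bourgain \cite{BB}.

The hardest step in \cite{KP} is the strictness of \eqref{eq2}. A function giving equality must have coefficients whose moduli form a geometric progression. It is identified there as a Blaschke product of some degree $d$, and an area computation gives one equation between $d$ and $r$. A second equation is taken, without details, from the argument of \cite{BB}, and the two together force $d=1$. (We rely on \cite{KP} for this account of the method of \cite{BB}.) We start from the same geometric progression and also use that the function is rational. After that, its value at infinity settles the matter at once (Lemma \ref{lem2}). The degree, the area and the two equations are not needed.

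The bounds themselves are derived in \cite{KP} from a subordination lemma, H\"older's inequality with a free parameter, and the maximization of an auxiliary function. Here our proof is a shortening of theirs. We keep their quadratic estimate, which we prove directly from the Schwarz lemma, and their threshold $r^{1/(2-p)}$ for $|a_0|$. We replace H\"older's inequality by the tangent line inequality behind it, applied at the coefficients of a single automorphism. This leaves nothing to maximize.

The solution of Problem \ref{prob1} and Bombieri's formula follow as in \cite{KP}.

\begin{cor}\label{cor1}
If $1<p<2$, then $\rho_p=r_p$.
\end{cor}

\begin{cor}\label{cor2}
If $1/3\le r\le1/\sqrt2$, then $M_1(r)=\big(3-\sqrt{8(1-r^2)}\,\big)/r$.
\end{cor}

Section \ref{sec2} contains the proofs, which use none of the results quoted above. Harmonic mappings are treated in Section \ref{sec3}.

\section{Proofs of Theorem \ref{thm1} and its corollaries}\label{sec2}

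Throughout this section, $f(z)=\sum_{k=0}^\infty a_kz^k$ is analytic with $|f|\le1$ in $\ID$. Thus $\sum_{k=0}^\infty|a_k|^2\le1$ by Parseval's identity.

We need one lemma for each half of the theorem. The first is \cite[Lemma 2]{KP17}, a case of Littlewood's subordination principle \cite{Lit}. We prove it by the classical device of integrating the Schwarz inequality, familiar from Clunie's method \cite{Clunie}.

\begin{lem}\label{lem1}
If $f\in\mathcal B$, $a=|a_0|$ and $0<R<1$, then
$$
S:=\sum_{k=1}^\infty|a_k|^2R^k\le\frac{R(1-a^2)^2}{1-a^2R}.
$$
\end{lem}

\begin{proof}
The Schwarz lemma gives $|f(z)-a_0|^2\le|z|^2\,|1-\overline{a_0}f(z)|^2$. Averaging over $|z|=\sqrt R$, we get $S\le R\big((1-a^2)^2+a^2S\big)$.
\end{proof}

The second lemma rests on the classical fact that Hadamard products of rational functions are rational (see \cite[Chapter 4]{Stanley}). The proof includes the form of this fact that we use.

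\begin{lem}\label{lem2}
If $0<\lambda<1$ and $|a_k|^2=(1-\lambda^2)\lambda^{2k}$ for all $k\ge0$, then $\lambda^2=1/2$.
\end{lem}

\begin{proof}
The series of $f$ converges for $|z|<1/\lambda$. On the unit circle, $|f|^2$ is at most $1$ and has mean $\sum|a_k|^2=1$, so $|f|=1$ there. The reflection $f(z)=1/\overline{f(1/\overline z)}$ therefore extends $f$ meromorphically to the Riemann sphere. Hence $f$ is rational and $f(\infty)=1/\overline{a_0}$.

Let $\mathcal E$ be the space of Taylor coefficient sequences of the rational functions that are analytic at $0$ and vanish at $\infty$. By partial fractions, these functions are the linear combinations of
$$
\frac1{(1-\alpha z)^{m+1}}=\sum_{k=0}^\infty\binom{k+m}{m}\alpha^kz^k,\quad \alpha\ne0,\ m=0,1,2,\ldots.
$$
So $\mathcal E$ is the span of the sequences $(P(k)\alpha^k)_{k\ge0}$, with $P$ a polynomial and $\alpha\neq0$. In particular, $\mathcal E$ is closed under conjugation and termwise multiplication.

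The coefficient sequence $(e_k)$ of $f-f(\infty)$ lies in $\mathcal E$, and hence so does
$$
d_k=|e_k|^2-(1-\lambda^2)\lambda^{2k}=|e_k|^2-|a_k|^2,\quad k\ge0.
$$
Since $e_k=a_k$ for $k\ge1$, the function $\sum d_kz^k$ is the constant $d_0$. It vanishes at $\infty$, so $d_0=0$. This says that $|a_0-1/\overline{a_0}|=|a_0|$, that is, $1-|a_0|^2=|a_0|^2$. As $|a_0|^2=1-\lambda^2$, we get $\lambda^2=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $r=0$ or $p=2$, then $M_p^f(r)\le1$ for all $f\in\mathcal B$, while $F(a,r)\ge a^p$. So both sides of \eqref{eq1} equal $1$. For $p=2$ the range in \eqref{eq2} is empty. We may thus assume that $0<p<2$ and $0<r<1$. Put $\lambda=r^{1/(2-p)}$, so that $r\le2^{p/2-1}$ means $\lambda^2\le1/2$.

The strictly concave function $t^{p/2}$ lies below its tangents. Hence, for any $c_k>0$,
\begin{equation}\label{eq3}
|a_k|^p\le c_k^p+\frac p2\,c_k^{p-2}\big(|a_k|^2-c_k^2\big),
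\end{equation}
with equality only if $|a_k|=c_k$. Multiplying by $r^k$ and summing, we obtain
\begin{equation}\label{eq4}
M_p^f(r)\le\sum_{k=0}^\infty c_k^pr^k+\frac p2\,\Delta,\qquad \Delta=\sum_{k=0}^\infty w_k\big(|a_k|^2-c_k^2\big),
\end{equation}
where $w_k=c_k^{p-2}r^k$. We use two choices of $(c_k)$. In both, $\sum c_k^2=1$ and $(w_k)$ is bounded, so the series converge absolutely.

\smallskip
\noindent\emph{Proof of \eqref{eq1}.} Let $\lambda^2\le1/2$ and $f\in\mathcal B$. Put $a=\max\{|a_0|,\lambda\}$, and let $c_0=a$ and $c_k=(1-a^2)a^{k-1}$, $k\ge1$, be the moduli of the coefficients of $\varphi_a$. Then $w_0=a^{p-2}$ and $w_k=CR^k$ for $k\ge1$, where
$$
C=\left(\frac{a}{1-a^2}\right)^{2-p},\qquad R=\left(\frac\lambda a\right)^{2-p}.
$$
If $|a_0|>\lambda$, then $c_0=|a_0|$ and $R<1$, and Lemma \ref{lem1} gives
$$
\Delta=C\left(\sum_{k=1}^\infty|a_k|^2R^k-\frac{R(1-a^2)^2}{1-a^2R}\right)\le0.
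$$
If $|a_0|\le\lambda$, then $R=1$, and $C\le w_0$ because $a^2=\lambda^2\le 1/2$. Since $|a_0|^2-c_0^2\le0$, it follows that
$$
\Delta\le C\sum_{k=0}^\infty\big(|a_k|^2-c_k^2\big)\le0.
$$
In both cases \eqref{eq4} yields $M_p^f(r)\le F(a,r)$. Conversely, $M_p(r)\ge F(a,r)$ for every $a\in[0,1)$ because $\varphi_a\in\mathcal B$, and $F(\cdot,r)$ is continuous on $[0,1]$. This proves \eqref{eq1}.

\smallskip
\noindent\emph{Proof of \eqref{eq2}.} Let $\lambda^2>1/2$. By Montel's theorem, some maximizing sequence for $M_p(r)$ converges locally uniformly to a function $f$ with $|f|\le1$. The coefficients converge and are bounded by $1$, so $M_p^f(r)=M_p(r)$.

Take $c_k=\sqrt{1-\lambda^2}\,\lambda^k$. Then every $w_k$ equals $H=(1-\lambda^2)^{p/2-1}$, the right side of \eqref{eq2}. Hence $\sum c_k^pr^k=\sum w_kc_k^2=H$ and $\Delta\le0$, and \eqref{eq4} gives $M_p(r)\le H$. Equality would force $|a_k|=c_k$ for all $k$, which Lemma \ref{lem2} rules out.
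\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The functions $\varphi_a$ show that $\rho_p\le r_p$. Since $F$ increases with $r$ and $F(1/\sqrt2,2^{p/2-1})=2^{1-p/2}>1$, we have $r_p<2^{p/2-1}$. So \eqref{eq1} applies at $r=r_p$ and gives $M_p(r_p)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $p=1$ and $u=1-ra\in[1-r,1]$, we have
$$
rF(a,r)=3-2u-\frac{1-r^2}{u}\le3-\sqrt{8(1-r^2)}.
$$
Equality holds at $u=\sqrt{(1-r^2)/2}$, which lies in $[1-r,1]$ when $r\ge1/3$. Now apply \eqref{eq1}.
\end{proof}

\section{Concluding remarks}\label{sec3}

The proof of \eqref{eq1} carries over to the harmonic mappings considered in \cite[Theorem 2]{KP}.

\begin{thm}\label{thm2}
Let $h(z)=\sum_{k=0}^\infty a_kz^k$ belong to $\mathcal B$, and let $g(z)=\sum_{k=1}^\infty b_kz^k$ be analytic with $|g'|\le|h'|$ in $\ID$. If $0<p<2$ and $0<r\le(1+2^{1/(2-p)})^{p/2-1}$, then the coefficients of $h+\overline g$ satisfy the sharp inequality
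$$
|a_0|^p+\sum_{k=1}^\infty\big(|a_k|^p+|b_k|^p\big)r^k\le\max_{a\in[0,1]}\left[a^p+\frac{2r(1-a^2)^p}{1-ra^p}\right].
$$
\end{thm}

\begin{proof}
Parseval's identity gives $\sum k^2|b_k|^2t^{k-1}\le\sum k^2|a_k|^2t^{k-1}$ for $0<t<1$. Integrating against $\log(R/t)$ over $(0,R)$, we recover the estimate
$$
\sum_{k=1}^\infty|b_k|^2R^k\le\sum_{k=1}^\infty|a_k|^2R^k,\quad 0<R\le1,
$$
which is also used in \cite{KP}. Choose $\lambda$, $a$, $c_k$, $C$ and $R$ as in the proof of \eqref{eq1}, and apply \eqref{eq3} to both $a_k$ and $b_k$. The left side of the claimed inequality is then at most
$$
a^p+\frac{2r(1-a^2)^p}{1-ra^p}+\frac p2\,\Delta',
$$
where $\Delta'$ is $\Delta$ with $C$ replaced by $2C$. As before, $\Delta'\le0$ provided that $2C\le w_0$ when $a=\lambda$. This condition reads $\lambda^2\le1/(1+2^{1/(2-p)})$, which is the hypothesis on $r$. The pairs $h=\varphi_a$, $g=\varphi_a-a$ show sharpness.
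\end{proof}

In the arXiv version of \cite{KP}, the range of $r$ is printed with $2^{1/(p-2)}$ in place of $2^{1/(2-p)}$. The inequality does not hold on all of that larger range. For $p=1$, $r=\sqrt{2/3}$ and $h=g=z\varphi_{1/\sqrt2}$, the left side is $1+\sqrt3>2.73$, whereas the right side is $(5-2\sqrt2)\sqrt{3/2}<2.66$.

\end{document}
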